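\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{colonequals}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\dD}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title[A short count of 3-isogenies]{A short count of elliptic curves \\ with a rational $3$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Pizzo--Pomerance--Voight asymptotic for the number of elliptic curves over $\Q$ of bounded height with a $3$-isogeny. The proof also gives a smaller error term and a formula for the third coefficient.
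\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Most elliptic curves over $\Q$ have no rational torsion point or rational isogeny of prime order, by a theorem of Duke \cite{Duke}, and it is natural to count the exceptions. Call a pair $(A,B)\in\Z^2$ \defi{nonsingular} if $4A^3+27B^2\ne0$, and \defi{minimal} if no integer $d>1$ has both $d^4\mid A$ and $d^6\mid B$. As $(A,B)$ runs over the nonsingular minimal pairs, the curves
\begin{equation}
E_{A,B}\colon y^2=x^3+Ax+B
\end{equation}
represent each isomorphism class of elliptic curves over $\Q$ once. The \defi{height} of a pair is
\begin{equation}
H(A,B)\colonequals\max(4|A|^3,27B^2),
\end{equation}
and the height of a curve is that of its minimal pair.

Harron--Snowden \cite{HS} counted curves with a given torsion subgroup by height. For cyclic isogenies, asymptotics are due to Pizzo--Pomerance--Voight \cite{PPV} in degree $3$, Pomerance--Schaefer \cite{PS} in degree $4$, Arango-Pi\~neros--Han--Padurariu--Park \cite{AHPP} in degree $5$, and Molnar--Voight \cite{MV} in degree $7$; for other degrees see Boggess--Sankar \cite{BS} and Molnar \cite{Molnar}. Darda--Han \cite{DH} interpret these counts by means of the Batyrev--Manin conjecture for stacks.

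Here we return to degree $3$. Let $N_3(X)$ be the number of elliptic curves over $\Q$ of height at most $X$ that admit a $3$-isogeny over $\Q$. Following \cite{PPV}, put
\begin{equation} \label{eqn:h}
h(\beta)\colonequals\max\left(4|\beta|^3,\ \tfrac3{16}(\beta^2-6\beta-3)^2\right)^{-1/6}
\end{equation}
for $\beta\in\R$, and let
\begin{equation} \label{eqn:c0}
c_0\colonequals\int_{-\infty}^\infty h(\beta)^2\,\dD\beta,\qquad
c_0'\colonequals\int_{-\infty}^\infty h(\beta)^2\log h(\beta)\,\dD\beta.
\end{equation}

\begin{thm} \label{thm:main}
For $X\ge1$,
\[
N_3(X)=\frac{2}{3\sqrt3\,\zeta(6)}X^{1/2}+c_1X^{1/3}\log X+c_2X^{1/3}+O(X^{5/18}),
\]
where, with $\gamma$ denoting Euler's constant,
\[
c_1=\frac{c_0}{8\pi^2\zeta(4)},\qquad
c_2=6c_1\left(\frac{c_0'}{c_0}+3\gamma-\frac12-\frac{\log3}4-\frac{2\zeta'(2)}{\zeta(2)}-\frac{2\zeta'(4)}{\zeta(4)}\right).
\]
\end{thm}

Numerically, $c_1=0.107437\ldots$ and $c_2=0.163839\ldots$. The main theorem of \cite{PPV} is this asymptotic with the larger error term $O(X^{7/24})$, and with $c_2$ shown to be effectively computable but not evaluated. Our aim is a simpler proof; the two improvements are by-products.

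The proof in \cite{PPV} starts from an integer root $a$ of the $3$-division polynomial and writes $a=uv^2$ and $A=uvw$ with $u$ squarefree. The integrality of $B$ and the minimality of $(A,B)$ then become seven local conditions on $(u,v,w)$, verified by cases or by computer. The triples are counted first without these conditions, using harmonic sums over squarefree numbers, and then again in a four-parameter family of divisibility classes. Three observations allow us to avoid this analysis, as well as the outside results used in \cite{PPV}.
\begin{enumerate}
\item If minimality is not imposed, the values of $A$ that go with a given root $a$ form a \emph{single arithmetic progression} (Lemma \ref{lem:progression}). Minimality is restored afterwards by one M\"obius inversion.
\item The common difference of the progression is $6$ times a multiplicative function of $|a|$. So all of the arithmetic is contained in one Euler product, and the only sum to be estimated is $\sum_{mn^2\le Y}mn^3$, over unrestricted positive integers.
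\item If $a$ and $a'$ are distinct nonzero roots, then $-3aa'$ is a square (Proposition \ref{prop:pairs}). This disposes of curves with two $3$-isogenies, for which \cite{PPV} uses a modular parametrization from \cite{SZ} and a counting theorem from \cite{HS}.
\end{enumerate}

From \cite{PPV} we keep the passage to integer roots, the integration over $\beta=A/a^2$, and the use of Dirichlet's hyperbola method; these steps are proved in full below. Observation (1) rests on a classical form of the division polynomial \cite[Chapter II]{ST}. It leads to the quadric cone $ac=3b^2$, and such a cone, obtained from modular forms of level $3$, is used by Boggess--Sankar \cite{BS} to find the order of growth of the count. Removing nonminimal pairs by M\"obius inversion is standard; compare Brumer \cite{Brumer} and Harron--Snowden \cite{HS}. Our Euler product is a variant of the well-known one for the number of solutions of $x^2\equiv0\pmod n$, whose average is treated by Finch--Martin--Sebah \cite{FMS}.

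\subsection*{Contents}
Section \ref{sec:setup} replaces curves by roots of the division polynomial. Section \ref{sec:integral} expresses the count as an integral, which is evaluated in section \ref{sec:asymp}. Section \ref{sec:computations} compares the constant $c_2$ with numerical data.

\section{Setup} \label{sec:setup}

From now on we write $X=T^6$. All implied constants are absolute, and estimates in the variables $T$ and $Y$ are asserted for \emph{all} positive values of these variables. This will allow us to sum and integrate them without truncating.

Let $M(T)$ be the number of nonsingular pairs $(A,B)$, minimal or not, such that $H(A,B)\le T^6$ and $E_{A,B}$ has a $3$-isogeny over $\Q$. The $x$-coordinates of the points of order $3$ on $E_{A,B}$ are the roots of the division polynomial \cite[Exercise 3.7]{Silverman}
\begin{equation} \label{eqn:psi}
\begin{aligned}
\psi(x)=\psi_{A,B}(x)&\colonequals 3x^4+6Ax^2+12Bx-A^2\\
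&\phantom{:}=12x(x^3+Ax+B)-(3x^2+A)^2.
\end{aligned}
\end{equation}

\begin{lem} \label{lem:root}
Let $(A,B)\in\Z^2$ be nonsingular. Then $E_{A,B}$ has a $3$-isogeny over $\Q$ if and only if $\psi$ has an integer root.
\end{lem}

\begin{proof}
The kernels of such isogenies are the Galois-stable subgroups $\{O,P,-P\}$ of order $3$, and such a subgroup is stable exactly when $x(P)\in\Q$. A rational root $a$ of $\psi$ is an integer: if a prime $p$ divided its denominator, then $3a^4$ would have smaller $p$-adic valuation than each of $6Aa^2$, $12Ba$, and $A^2$.
\end{proof}

By a \defi{triple} we mean any $(A,B,a)\in\Z^3$ with $a\ne0$ and $\psi_{A,B}(a)=0$; the pair $(A,B)$ need not be nonsingular or minimal. Let $R(T)$ be the number of triples with $H(A,B)\le T^6$. Given a triple, put $\beta\colonequals A/a^2$. Solving $\psi(a)=0$ for $B$ gives
\begin{equation} \label{eqn:AB}
A=a^2\beta,\qquad B=\tfrac1{12}a^3(\beta^2-6\beta-3),
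\end{equation}
and so by \eqref{eqn:h},
\begin{equation} \label{eqn:height}
H(A,B)\le T^6\quad\Longleftrightarrow\quad |a|\le h(\beta)T.
\end{equation}
The polynomials $\beta$ and $\beta^2-6\beta-3$ have no common zero, so $h$ is continuous and
\begin{equation} \label{eqn:decay}
0<h(\beta)\le C(1+|\beta|)^{-2/3}
\end{equation}
for some constant $C$. In particular, the triples counted by $R(T)$ have $1\le|a|\le CT$. Also, $h^{5/3}$ is integrable over $\R$, and hence so are $h^2$ and $h^2\log h$.

\begin{prop} \label{prop:pairs}
We have
\[ M(T)=\frac2{3\sqrt3}T^3+R(T)+O(T^{3/2}). \]
\end{prop}

\begin{proof}
Note that $\psi(0)=-A^2$. Thus every pair $(0,B)$ with $0<27B^2\le T^6$ is counted by $M(T)$. These pairs number $2\lfloor T^3/\sqrt{27}\rfloor$, which gives the first term because $0\le t-\lfloor t\rfloor\le t^{1/2}$ for $t>0$. By Lemma \ref{lem:root}, the other pairs counted by $M(T)$ are the nonsingular pairs with $A\ne0$ that occur in a triple counted by $R(T)$. It therefore suffices to show that only $O(T^{3/2})$ of the triples $(A,B,a)$ counted by $R(T)$ satisfy one of the following:
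\begin{enumerate}
\item[(i)] $A(4A^3+27B^2)=0$;
\item[(ii)] $(A,B,a')$ is a triple for some $a'\ne a$.
\end{enumerate}
We may assume $CT\ge1$, as otherwise $R(T)=0$. Fix one of the $O(T)$ possible values of $a$. Since $a$ and $A$ determine $B$, it is enough to show that there are $O(T^{1/2})$ possibilities for $A$.

In case (i), \eqref{eqn:AB} shows that $\beta$ is a root of a fixed polynomial of degree $5$, so there are at most five. In case (ii), we eliminate $B$ to get
\[
0=\frac{a'\psi(a)-a\psi(a')}{a-a'}=(A+3aa')^2+3aa'(a-a')^2.
\]
Hence $-3aa'$ is a square, so $a'$ is a square times the (signed) squarefree part of $-3a$. As $|a'|\le CT$, there are $O(T^{1/2})$ choices for $a'$, and for each of them the same equation leaves at most two choices for $A$.
\end{proof}

\begin{rmk} \label{rmk:mult}
If $\psi$ has two integer roots, then one of them gives a triple of type (i) or (ii). So counting each curve once for each of its Galois-stable subgroups of order $3$ (there are at most four) changes $N_3(X)$ by only $O(X^{1/4})$.
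\end{rmk}

\section{An integral formula} \label{sec:integral}

We now count triples one value of $a$ at a time. Let $q$ be the multiplicative function with
\begin{equation} \label{eqn:q}
q(p^e)\colonequals p^{\lceil e/2\rceil}\ \text{ for primes $p\ne3$},\qquad q(3^e)\colonequals3^{\lfloor e/2\rfloor},
\end{equation}
so that for integers $a\ge1$ and $b$ we have $a\mid3b^2$ if and only if $q(a)\mid b$.

\begin{lem} \label{lem:progression}
Let $A,a\in\Z$ with $a\ne0$. There is a triple $(A,B,a)$, necessarily unique, if and only if
\[ A\equiv-3a^2\pmod{6q(|a|)}. \]
\end{lem}

\begin{proof}
By the second line of \eqref{eqn:psi}, the equation $\psi(a)=0$ has a solution $B\in\Z$ if and only if $12a\mid(A+3a^2)^2$. This divisibility forces $A+3a^2=6b$ with $b\in\Z$, and it then reads $a\mid3b^2$.
\end{proof}

Accordingly, we define
\begin{equation}
S(Y)\colonequals\sum_{1\le a\le Y}\frac{a^2}{q(a)}.
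\end{equation}

\begin{prop} \label{prop:triples}
We have
\[ R(T)=\frac13\int_{-\infty}^\infty S(h(\beta)T)\,\dD\beta+O(T^{3/2}). \]
\end{prop}

\begin{proof}
If $CT<1$, then $R(T)$ and the integral both vanish, so assume $CT\ge1$. Fix $a$ with $1\le|a|\le CT$. The set $I_a\colonequals\{\beta\in\R:|a|\le h(\beta)T\}$ is defined by upper bounds on $|\beta|$ and $|\beta^2-6\beta-3|$, so it is a union of at most two bounded intervals. By Lemma \ref{lem:progression}, the numbers $\beta=A/a^2$ coming from triples form an arithmetic progression with difference $6q(|a|)/a^2$. So by \eqref{eqn:height}, this value of $a$ contributes
\[ \frac{a^2}{6q(|a|)}\int_{I_a}\dD\beta+O(1) \]
to $R(T)$. Summing over $a$ of both signs gives the stated integral, with an error $O(T)$, which is $O(T^{3/2})$.
\end{proof}

\begin{cor} \label{cor:integral}
We have
\[
N_3(T^6)=\frac2{3\sqrt3\,\zeta(6)}T^3+\frac13\int_{-\infty}^\infty\sum_{d\ge1}\mu(d)\,S\Bigl(\frac{h(\beta)T}{d^2}\Bigr)\,\dD\beta+O(T^{3/2}).
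\]
\end{cor}

\begin{proof}
Every nonsingular pair is $(d^4A,d^6B)$ for a unique integer $d\ge1$ and a unique nonsingular minimal pair $(A,B)$. The two pairs define isomorphic curves, and their heights differ by the factor $d^{12}$. Thus $M(T)=\sum_{d\ge1}N_3\bigl((T/d^2)^6\bigr)$, where only finitely many terms are nonzero, and M\"obius inversion gives
\[ N_3(T^6)=\sum_{d\ge1}\mu(d)M(T/d^2). \]
Now apply Propositions \ref{prop:pairs} and \ref{prop:triples} to each term, using $\sum_d\mu(d)d^{-6}=1/\zeta(6)$ and $\sum_dd^{-3}<\infty$. The sum passes inside the integral because the integrands vanish for $d^2>CT$.
\end{proof}

\section{An asymptotic} \label{sec:asymp}

It remains to evaluate the integral in Corollary \ref{cor:integral}. With $m,n,k$ running over positive integers, define
\begin{equation} \label{eqn:G}
D(Y)\colonequals\sum_{mn^2\le Y}mn^3,\qquad
G(s)=\sum_{k}\frac{g(k)}{k^s}\colonequals\frac{1+3^{2-s}}{1+3^{1-s}}\cdot\frac1{\zeta(2s-2)\zeta(2s)}.
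\end{equation}
The Dirichlet series $G(s)$ converges absolutely for $s>3/2$, since this is true of the series for each of its factors.

\begin{lem} \label{lem:euler}
We have $\sum_d\mu(d)S(Y/d^2)=\sum_kg(k)D(Y/k)$.
\end{lem}

\begin{proof}
The multiplicative function $a^2/q(a)$ takes the value $p$ at a prime $p\ne3$ and the value $9$ at $3$, and it is multiplied by $p^3$ on passing from $p^e$ to $p^{e+2}$. So for $s>2$,
\[
\sum_{a\ge1}\frac{a^2/q(a)}{a^s}
=\frac{1+3^{2-s}}{1+3^{1-s}}\prod_p\frac{1+p^{1-s}}{1-p^{3-2s}}
=\frac{1+3^{2-s}}{1+3^{1-s}}\cdot\frac{\zeta(s-1)\zeta(2s-3)}{\zeta(2s-2)}.
\]
Dividing by $\zeta(2s)$, we find that
\[
\sum_d\frac{\mu(d)}{(d^2)^s}\sum_a\frac{a^2/q(a)}{a^s}=G(s)\zeta(s-1)\zeta(2s-3)
=\sum_k\frac{g(k)}{k^s}\sum_{m,n}\frac{mn^3}{(mn^2)^s}.
\]
The lemma follows by adding the coefficients of index at most $Y$ on each side.
\end{proof}

\begin{lem} \label{lem:hyperbola}
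For all $Y>0$,
\[ D(Y)=\tfrac14Y^2\left(\log Y+3\gamma-\tfrac12\right)+O(Y^{5/3}). \]
\end{lem}

\begin{proof}
If $Y<1$, then $D(Y)=0$ and the main term is $O(Y^{5/3})$. Let $Y\ge1$ and $z\colonequals Y^{1/3}$. Every term of $D(Y)$ has $n\le z$ or $m\le z$, and these two inequalities together imply $mn^2\le Y$. Since $\sum_{m\le t}m=t^2/2+O(t)$ and $\sum_{n\le t}n^3=t^4/4+O(t^3)$ for $t\ge1$, inclusion--exclusion gives
\begin{align*}
D(Y)&=\sum_{n\le z}\Bigl(\frac{Y^2}{2n}+O(Yn)\Bigr)+\sum_{m\le z}\Bigl(\frac{Y^2}{4m}+O\Bigl(\frac{Y^{3/2}}{m^{1/2}}\Bigr)\Bigr)-\Bigl(\frac{z^6}8+O(z^5)\Bigr)\\
&=\frac{3Y^2}4\sum_{n\le z}\frac1n-\frac{Y^2}8+O(Y^{5/3}).
\end{align*}
Finally, $\sum_{n\le z}1/n=\frac13\log Y+\gamma+O(Y^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
By Lemma \ref{lem:euler}, the middle term in Corollary \ref{cor:integral} is
\[ \frac13\int_{-\infty}^\infty\sum_kg(k)\,D\Bigl(\frac{h(\beta)T}k\Bigr)\,\dD\beta. \]
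We substitute Lemma \ref{lem:hyperbola}. All of the resulting sums and integrals converge absolutely, by \eqref{eqn:decay} and the absolute convergence of $G(s)$ for $s>3/2$. The error term contributes
\[ \ll T^{5/3}\sum_k\frac{|g(k)|}{k^{5/3}}\int_{-\infty}^\infty h(\beta)^{5/3}\,\dD\beta\ll T^{5/3}, \]
and the main term contributes
\begin{multline*}
\frac{T^2}{12}\int_{-\infty}^\infty h(\beta)^2\sum_k\frac{g(k)}{k^2}\Bigl(\log T+\log h(\beta)-\log k+3\gamma-\frac12\Bigr)\,\dD\beta\\
=\frac{c_0G(2)}{12}\,T^2\Bigl(\log T+\frac{c_0'}{c_0}+\frac{G'(2)}{G(2)}+3\gamma-\frac12\Bigr).
\end{multline*}
From \eqref{eqn:G} we read off
\[
G(2)=\frac9{\pi^2\zeta(4)},\qquad
\frac{G'(2)}{G(2)}=-\frac{\log3}4-\frac{2\zeta'(2)}{\zeta(2)}-\frac{2\zeta'(4)}{\zeta(4)}.
\]
Thus $c_0G(2)/12=6c_1$, and putting $T=X^{1/6}\ge1$ proves the theorem.
\end{proof}

\section{Computations} \label{sec:computations}

The integrands in \eqref{eqn:c0} are explicit and their tails are controlled by \eqref{eqn:decay}, so the formulas in Theorem \ref{thm:main} allow $c_1$ and $c_2$ to be computed to any precision. For the decimal values we use the numerical integrations reported in \cite{PPV},
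\[ c_0=9.1812458638\ldots,\qquad c_0'=-18.0878968694\ldots, \]
together with $\zeta'(2)/\zeta(2)=-0.56996099\ldots$ and $\zeta'(4)/\zeta(4)=-0.06366976\ldots$. The expression in parentheses in the formula for $c_2$ is then $0.254163\ldots$, and
\[ c_1=0.107437\ldots,\qquad c_2=0.163839\ldots. \]

This value of $c_2$ can be tested against the enumeration in \cite[section 6]{PPV} of the number $N(X)$ of triples for which $A\ne0$ and $(A,B)$ is nonsingular, minimal, and of height at most $X$. The curves with $A=0$ account for the term of order $X^{1/2}$, so by Theorem \ref{thm:main} and Remark \ref{rmk:mult}, the last column of the following table should tend to $c_2$. The entries are taken from \cite{PPV}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c||r|c}
$X$ & \multicolumn{1}{c|}{$N(X)$} & $N(X)X^{-1/3}-c_1\log X$\\
\hline\hline
$10^{16}$ & 887334 & 0.16051\\
$10^{18}$ & 4615666 & 0.16276\\
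$10^{20}$ & 23720904 & 0.16285\\
$10^{22}$ & 120772894 & 0.16335\\
$10^{24}$ & 610085848 & 0.16366\\
$10^{25}$ & 1367646478 & 0.16347
\end{tabular}
\end{center}

\end{document}
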